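\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathscr B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Ab}{\mathcal A_{bound}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title{Einstein--Vlasov bifurcations of the Kerr spacetime:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
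\maketitle

\begin{abstract}
We give a short proof of Jabiri's theorem that every sub-extremal Kerr exterior
is the starting point of a one-parameter family of stationary, axisymmetric,
asymptotically flat black holes surrounded by a compact shell of
self-gravitating collisionless matter. We pose the field equations on a
cylinder, where the boundary conditions at the horizon and the axis become
parity conditions. Four of the equations are solved with prescribed sources,
using the maximum principle and an identity of Carter. The matter is then
coupled by the implicit function theorem. The two remaining Einstein equations,
the absence of conical singularities and the constancy of the surface gravity
all follow from Liouville's theorem. The resulting metrics are smooth at the
horizon.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Relativistic kinetic theory}
In general relativity, a large ensemble of stars which interact only through
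gravity is described by a distribution function that is constant along timelike
geodesics. Coupling this function to the Einstein equations gives the
Einstein--Vlasov (EV) system; see \cite{And} for a survey. A basic model of a
galactic nucleus is a stationary solution in which the particles orbit a
rotating black hole.

\subsection{Steady states of the EV system}
Static, spherically symmetric solutions of finite extent go back to Rein and
Rendall \cite{RR}. Rein \cite{Rein} found such solutions with a central black
hole, and Jabiri \cite{J1} later obtained matter shells by perturbing the
Schwarzschild spacetime. Andr\'easson, Kunze and Rein \cite{AKR1,AKR2} deformed
Newtonian equilibria into axisymmetric solutions without black holes. Rotating
black holes with Vlasov matter were first constructed by Jabiri \cite{J2}, who
built on the work of Chodosh and Shlapentokh-Rothman \cite{CS1,CS2} on scalar
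hair. We know of no other proof of this result. The axisymmetric theory is
reviewed in \cite{AA}.

\subsection{The main result}
We reprove the main theorem of \cite{J2}. Here is an informal version. The
precise one is Theorem~\ref{thm:main} in Section~\ref{s:main}.

\begin{theorem}[Jabiri]
Fix a Kerr exterior with $|a|<M$. Let $\Phi(\ve,\ell;\delta)\ge0$ be a profile
which vanishes at $\delta=0$ and is supported in a compact set of energies
$\ve$ and angular momenta $\ell$ for which the effective potential has a well.
For small $\delta\ge0$ there is a stationary, axisymmetric, asymptotically flat
solution $(g_\delta,f^\delta)$ of the EV system such that
\begin{enumerate}
\item $g_0$ is the Kerr metric and $f^0=0$;
\item $f^\delta=\Phi(\ve,\ell;\delta)$ on the orbits inside the well, and
$f^\delta=0$ on all other orbits;
\item the matter lies in a spatially compact part of the exterior which is
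independent of $\delta$;
\item $g_\delta$ extends smoothly to a non-degenerate bifurcate Killing event
horizon.
\end{enumerate}
\end{theorem}

\begin{remark}
No result of \cite{J2,CS1,CS2} is used. We quote the classical formulas for the
Ricci tensor of a stationary axisymmetric metric and for Kerr geodesics. The
analytic tools are standard: the maximum principle, Schauder theory, the
Fredholm alternative, the implicit function theorem and the facts in
Appendix~\ref{app}.
\end{remark}

\begin{remark}
The theorem, the ansatz for $f^\delta$ and the plan of perturbing the zero
velocity curves are Jabiri's. The four elliptic equations we solve are
Bardeen's \cite{Bar}. The use of spheroidal coordinates and the identity
\eqref{carter} go back to Carter \cite{Car71}; see \cite{Wei} for the
interpretation by harmonic maps. Singular operators are read as
higher-dimensional Laplacians in \cite{AKR2,CS2}, and the twist form is split
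into an exact part and an explicit correction in \cite{CS2}. The observation
that the constraints satisfy the Cauchy--Riemann equations comes from the
numerical work of Wiseman \cite{Wis}.
\end{remark}

\section{Key ideas of the proof}

\subsection{The earlier construction}
The proof in \cite{J2} begins with a classification of all timelike Kerr
geodesics. It then solves the field equations by five nested fixed point
arguments in Weyl coordinates, with extra charts at the poles of the horizon.
The linear theory is variational and is upgraded by $L^p$ and potential
estimates. Several nonlinear estimates, the compatibility condition for the
conformal factor and the boundary identities are taken from \cite{CS1,CS2}.

\subsection{Simplifications}
\begin{enumerate}
\item \textbf{One chart.} We unfold the Weyl half-plane to a half-strip and
reflect it to a cylinder. The unknowns are even functions there, and the poles
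are ordinary points.
\item \textbf{Sources first.} We solve the field equations for arbitrary small
compactly supported sources. This problem is triangular, and it requires the
inversion of only four scalar operators. Three have a power of $\cosh x$ as a
barrier, and the fourth is the flat Laplacian. Coupling the matter afterwards
is a perturbation of the identity map.
\item \textbf{No compatibility condition for the conformal factor.} We obtain
it from its second order equation, and we let it grow at infinity. The two
Einstein equations left over form an entire function. Its growth confines it to
a two-dimensional space, and it vanishes at both poles, so it is zero.
Regularity of the axis and of the horizon is read off from this one identity.
\item \textbf{No classification of geodesics.} All we need is that the zero
velocity curve is a regular level set, together with one polynomial inequality
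which locates it.
\end{enumerate}

\subsection{Overview of the proof}
Sections \ref{s:pre}--\ref{s:red} fix the setting, describe the potential well
of Kerr and reduce the equations. Section~\ref{s:main} states the theorem.
Section~\ref{s:pert} shows that the well persists under perturbation. Sections
\ref{s:lin} and \ref{s:solve} treat prescribed sources. Section~\ref{s:proof}
couples the matter and concludes.

\section{Preliminaries}\label{s:pre}

\subsection{The Einstein--Vlasov system}
The mass shell is the set of future directed unit timelike vectors $p$. A
metric $g$ and a function $f\ge0$ on the mass shell solve the EV system if $f$
is constant along the geodesic flow (the Vlasov equation) and
\begin{equation}\label{EV}
\mathcal E:=\Ric-8\pi\big(T-\tfrac12(\tr T)g\big)=0,\qquad
T_{\alpha\beta}=\int_{\RR^3}p_\alpha p_\beta\,f\,\frac{dp^1dp^2dp^3}{p^0}.
\end{equation}
The components refer to an orthonormal frame. If $f$ is a $C^1$ solution of the
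Vlasov equation with locally bounded momentum support, then $T$ is divergence
free \cite{And}.

\subsection{Stationary and axisymmetric black holes}
Reversing $\phi$ and changing the unit of length, we assume $a\ge0$ and
$M^2-a^2=1$. Put
\[
\zeta=x+i\theta,\qquad c=\cosh x,\qquad
z+i\rho=\cosh\zeta=c\cos\theta+i\sinh x\sin\theta .
\]
This maps the half-strip $\BB=\{x>0,\ 0<\theta<\pi\}$ conformally onto the Weyl
half-plane $\{\rho>0\}$. The \emph{horizon} is $x=0$, the \emph{axis} is
$\theta\in\{0,\pi\}$, the \emph{poles} are $\zeta=0$ and $\zeta=i\pi$, and the
\emph{equator} is $\theta=\pi/2$. On $\RR_t\times\mathbb S^1_\phi\times\BB$ we
consider the metrics
\begin{equation}\label{metric}
g=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+e^{2\lambda}(dx^2+d\theta^2),
\qquad \sigma:=NR,
\end{equation}
where $N>0$, $R>0$, $\omega$ and $\lambda$ are functions on $\BB$. This is the
ansatz of \cite{J2}, with $X=R^2$, $W=-R^2\omega$, $V=N^2-R^2\omega^2$ and Weyl
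conformal factor $e^{2\lambda}/(\sinh^2x+\sin^2\theta)$. We use the frame
\[
e_0=N^{-1}(\partial_t+\omega\partial_\phi),\quad e_1=R^{-1}\partial_\phi,\quad
e_2=e^{-\lambda}\partial_x,\quad e_3=e^{-\lambda}\partial_\theta,
\]
with $e_0$ future directed.

\begin{definition}\label{def:bh}
The metric \eqref{metric} is \emph{smoothly extendible} if there are constants
$\Omega$ and $\kappa>0$ such that, in the coordinates
\[
X^0=x\sinh\kappa t,\qquad X^1=x\cosh\kappa t,\qquad \theta,\qquad
\varphi=\phi-\Omega t,
\]
it extends to a Lorentzian metric on $\{X^1\ge|X^0|\}\times\mathbb S^2$ which
is $C^\infty$ near the axis and near the boundary. The boundary is then a
bifurcate Killing horizon, with surface gravity $\kappa$, of the field
$\partial_t+\Omega\partial_\phi=\kappa(X^1\partial_{X^0}+X^0\partial_{X^1})$.

The metric is \emph{asymptotically flat} if, in the coordinates $t$ and
$\mathrm x=(\rho\cos\phi,\rho\sin\phi,z)$, it differs from the Minkowski metric
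by $O(|\mathrm x|^{-1})$ on the diagonal and by $O(|\mathrm x|^{-2})$ off the
diagonal, and each derivative improves the decay by one power.
\end{definition}

The angular momentum $\ell=g(p,\partial_\phi)=Rp^1$ and the energy
$\ve=-g(p,\partial_t)=Np^0+\omega\ell$ are conserved along geodesics. On the
mass shell,
\begin{equation}\label{J}
(p^2)^2+(p^3)^2=J:=\frac{(\ve-E_\ell^+)(\ve-E_\ell^-)}{N^2},\qquad
E^\pm_\ell:=\omega\ell\pm N\sqrt{1+\ell^2/R^2}.
\end{equation}
So a point carries a future directed momentum with constants $(\ve,\ell)$
exactly when it lies in the \emph{allowed region} $\{E^+_\ell\le\ve\}$. The set
$\{J=0\}\subset\BB$ is the \emph{zero velocity curve}.

\subsection{The Kerr spacetime}
The Boyer--Lindquist radius is $r=M+c$, and the horizon is at $r_+=M+1$. Put
\[
\Delta=r^2-2Mr+a^2=\sinh^2x,\quad \Sigma=r^2+a^2\cos^2\theta,\quad
\Pi=(r^2+a^2)^2-a^2\Delta\sin^2\theta .
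\]
The Kerr metric is \eqref{metric} with
\[
N_K=\sinh x\sqrt{\Sigma/\Pi},\quad R_K=\sin\theta\sqrt{\Pi/\Sigma},\quad
\omega_K=2Mar/\Pi,\quad e^{2\lambda_K}=\Sigma,\quad \sigma_K=\rho .
\]
On the horizon, $\omega_K$ equals $\Omega_K=a/(2Mr_+)$.

\section{Trapped timelike geodesics in Kerr spacetime}

\subsection{Circular orbits and the set $\Ab$}
We recall the following facts from \cite{BPT}. There are two families of
circular equatorial orbits, labelled $\pm$ and parametrised by $r>r^\pm_{ph}$.
Along them $\ell$ and $d\phi/dt$ have the sign $\pm$. On the \emph{inner
branch} $r\le r^\pm_{ms}$, both $\ve$ and $|\ell|$ decrease strictly from
$+\infty$ to positive minima. On the \emph{outer branch} $r\ge r^\pm_{ms}$ they
increase strictly, to $1$ and $+\infty$ respectively. On the inner branch,
$\ve<1$ if and only if $r>r^\pm_{mb}=2M\mp a+2\sqrt{M(M\mp a)}$. We have
$r_{mb}^-\ge r_{mb}^+>r_+$, and we set $\rho_{mb}=\sqrt{\Delta(r^+_{mb})}$.

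Let $\ve^\pm_{min}$ be the minimal energy. For $\ve^\pm_{min}<\ve<1$, let
$\ell^\pm_{lb}(\ve)$ and $\ell^\pm_{ub}(\ve)$ be the angular momenta of the
inner and outer orbits of energy $\ve$. The parameter set of \cite{J2} is the
open set
\[
\Ab=\bigcup_\pm\big\{(\ve,\ell):\ \ve^\pm_{min}<\ve<1,\
|\ell^\pm_{lb}(\ve)|<\pm\ell<|\ell^\pm_{ub}(\ve)|\big\}.
\]

\subsection{The potential well}
Put $h=1-\ve^2$. Carter's separation of variables \cite{Car68} reads
\begin{gather}
\Sigma J_K=\frac{\Rad(r)}{\Delta}-\Theta(\theta),\qquad
\Theta=a^2h\cos^2\theta+\ell^2\cot^2\theta,\label{sep}\\
\Rad=-hr^4+2Mr^3-(\ell^2+a^2h)r^2+2M(\ell-a\ve)^2r.\label{rad}
\end{gather}
In particular $\Rad(r_+)=(2Mr_+)^2(\ve-\Omega_K\ell)^2$.

\begin{lemma}\label{l:kerr}
Let $(\ve,\ell)\in\Ab$. The Kerr metric has the following properties.
\begin{enumerate}
\item $\Rad=h\,r(r-r_0)(r-r_1)(r_2-r)$ with $r_+\le r_0<r_1<r_2$ and
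$r_1>r^+_{mb}$. We write $\rho^K_i=\sqrt{\Delta(r_i)}$.
\item Zero is a regular value of $J_K$. The set $\{J_K\ge0\}$ is the union of a
closed disc $D_K$, on which $E^+_\ell\le\ve$, and a subset of
$\{\rho\le\rho^K_0\}$. The zero velocity curve consists of $\partial D_K$ and,
if $\ve\ne\Omega_K\ell$, an arc from pole to pole.
\item $\rho\ge\rho_1^K$ on $D_K$, and $z^{-1}\partial_zE^+_\ell>0$ on
$\partial D_K$. Here $\partial_z$ is taken at fixed $\rho$, and the quotient is
extended to $z=0$ by continuity.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We work on the equator. Let $r'>r^+_{mb}$ be the radius of the inner orbit
of energy $\ve$. The function $\ell\mapsto E^+_\ell(r')$ is convex. At
$\ell^\pm_{lb}(\ve)$ it equals $\ve$ and has slope
$\omega+Np^1/(Rp^0)=d\phi/dt$, which has the sign $\pm$. Hence
$E_\ell^+(r')>\ve$. The outer orbit of angular momentum $\ell$ has a radius
$r''>r'$, and its energy $E^+_\ell(r'')$ is less than $\ve$. So $\Rad(r'')>0$
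by \eqref{J}. Just before the first radius in $(r',r'')$ at which
$E^+_\ell=\ve$, we have $E_\ell^-<\ve<E_\ell^+$ and therefore $\Rad<0$. Since
also $\Rad(0)=0$, $\Rad(r_+)\ge0$ and $\Rad\to-\infty$, we have located all
four roots, and $r'<r_1<r''<r_2$.

2. The function $\Theta$ is symmetric about $\pi/2$ and decreases from
$+\infty$ to $0$ on $(0,\pi/2]$. Its only critical point is $\pi/2$. As the
roots of $\Rad$ are simple, zero is a regular value of \eqref{sep}. The set
$\{J_K\ge0\}$ lies over $(r_+,r_0]\cup[r_1,r_2]$, between the two graphs
$\Theta(\theta)=\Rad(r)/\Delta$. The part over $[r_1,r_2]$ is a disc $D_K$. It
is connected and contains $(r'',\pi/2)$, so $E^+_\ell\le\ve$ on it. If
$\ve=\Omega_K\ell$, then $r_0=r_+$ and the other part is empty. Otherwise
$\Rad/\Delta\to\infty$ as $r\to r_+$, so the two graphs over $(r_+,r_0]$ form
an arc which ends at the poles.

3. Substituting $\sin^2\theta=\rho^2/\Delta$ in \eqref{sep} gives
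\[
\frac{\Sigma J_K}{\Delta}=\tilde J(r,\rho):=
F(r)+\frac{a^2h\rho^2}{\Delta^2}-\frac{\ell^2}{\rho^2},\qquad
F=\frac{\Rad}{\Delta^2}+\frac{\ell^2-a^2h}{\Delta}.
\]
We claim that $F'<0$ on $[r_1,r_2]$. Comparing the coefficients of $r^2$ in
\eqref{rad} and in part 1, and using $r_i>a$, we find on this interval
\[
\ell^2-a^2h=h\big(r_0r_1+r_2(r_0+r_1)-2a^2\big)>h(r_2-r)(r_0+r_1)\ge0 .
\]
Next apply the product rule to the four factors of $\Rad$, with $c=r-M$. The
factors $r$ and $r_2-r$ make non-positive contributions to $c\Rad'-4\Rad$. For
$i=0,1$ we have $r-r_i\le c$ and $r(r_i-M)\le cr_i$. Hence
\begin{align*}
c\Rad'-4\Rad&\le hr(r_2-r)\big[(r_0-M)(r-r_1)+(r_1-M)(r-r_0)\big]\\
&\le hc^2(r_2-r)(r_0+r_1)<c^2(\ell^2-a^2h).
\end{align*}
Since $\Delta'=2c$, $\Delta<c^2$ and $\Rad\ge0$, we obtain
$\Delta^2F'\le\Rad'-4\Rad/c-2c(\ell^2-a^2h)<0$, as claimed.

Thus $\partial_r\tilde J<0<\partial_\rho\tilde J$ for $r_1\le r\le r_2$. On
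$D_K$ we get
$\tilde J(r_1,\rho)\ge\tilde J(r,\rho)\ge0=\tilde J(r_1,\rho_1^K)$, so
$\rho\ge\rho_1^K$. Finally, the relation $\rho^2/\Delta+z^2/c^2=1$ defines $r$
as a smooth function of $(\rho,z^2)$ with $\partial r/\partial(z^2)>0$. Near
$\partial D_K$, the function $\tilde J$ is a positive multiple of
$\ve-E^+_\ell$. This gives the last assertion.
\end{proof}

\section{Reduced Einstein--Vlasov system}\label{s:red}

\subsection{The field equations}
Let $\nabla$, $\dv$ and $\nabla^2$ be the flat operators in $(x,\theta)$. Put
$\partial=\frac12(\partial_x-i\partial_\theta)$, $\tau=RN^{-1}\nabla\omega$ and
$\tau_\zeta=RN^{-1}\partial\omega$. The Ricci tensor of \eqref{metric} is block
diagonal, and
\begin{gather*}
e^{2\lambda}\Ric_{00}=\sigma^{-1}\dv(\sigma\nabla\log N)-\tfrac12|\tau|^2,\qquad
e^{2\lambda}(\Ric_{00}-\Ric_{11})=\sigma^{-1}\nabla^2\sigma,\\
e^{2\lambda}\Ric_{01}=\tfrac12R^{-2}\dv(R^2\tau),\qquad
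\Ric_{AB}=-\delta_{AB}\nabla^2\lambda-\frac{\Hess_{AB}N}{N}
-\frac{\Hess_{AB}R}{R}+\tfrac12\tau_A\tau_B .
\end{gather*}
Here $A,B\in\{x,\theta\}$ are coordinate indices, and $\Hess$ refers to the
metric $e^{2\lambda}(dx^2+d\theta^2)$.

Suppose that $f$ is a function of $(x,\theta,\ve,\ell)$. It is then invariant
under rotations of $(p^2,p^3)$, so the only non-zero components of $T$ are
$T_{00}$, $T_{01}$, $T_{11}$ and $T_{22}=T_{33}$. The equations
$\mathcal E_{00}=\mathcal E_{01}=\mathcal E_{11}
=\mathcal E_{22}+\mathcal E_{33}=0$ are equivalent to Bardeen's system
(\cite{Bar}; see also \cite[(4a)--(4d)]{AP})
\begin{align}
\nabla^2\sigma&=s_1,\label{E1}\\
\sigma^{-1}\dv(\sigma\nabla\log N)-\tfrac12|\tau|^2&=s_2,\label{E2}\\
\dv(R^2\tau)&=s_3,\label{E3}\\
\nabla^2\lambda-\nabla\log N\cdot\nabla\log R-\tfrac14|\tau|^2&=s_4,\label{E4}
\end{align}
with the sources
\begin{equation}\label{src}
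s=4\pi e^{2\lambda}\big(4\sigma T_{22},\ \ T_{00}+T_{11}+2T_{22},\ \
4R^2T_{01},\ \ T_{11}-T_{00}-2T_{22}\big).
\end{equation}
What remains of $\mathcal E$ is the trace-free part of $\mathcal E_{AB}$. It is
described by the complex function
\begin{equation}\label{H}
H:=\sigma\,\mathcal E(\partial,\partial)
=-R\,\partial^2N-N\partial^2R+2\,\partial\lambda\,\partial\sigma
+\tfrac12\sigma\tau_\zeta^2 .
\end{equation}

\subsection{Function spaces and renormalised unknowns}
We view $\BB$ as a quarter of the cylinder
$\RR_x\times(\RR/2\pi\mathbb Z)_\theta$. A function on the cylinder is
\emph{even} if it is invariant under both $x\mapsto-x$ and
$\theta\mapsto-\theta$. It is \emph{symmetric} or \emph{antisymmetric}
according to its parity under $\theta\mapsto\pi-\theta$. Put
\[
\|u\|_{k,\gamma}=\|c^\gamma u\|_{C^{k,1/2}},
\]
and let $\CC^k_\gamma$ be the space of even functions for which this norm is
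finite. Weights add under multiplication, so $\CC^k_\gamma$ is a Banach algebra
for $\gamma\ge0$. By the Arzel\`a--Ascoli theorem, the inclusion
$\CC^1_{\gamma+1}\subset\CC^0_\gamma$ is compact. If $w(0)=0$, then
$w(x)/x=\int_0^1w'(tx)\,dt$. Consequently
\begin{equation}\label{divide}
\coth x\,\partial_x\ \text{ and }\ (\sin\theta)^{-1}\partial_\theta\
\text{ are bounded from }\CC^{k+2}_\gamma\text{ to }\CC^k_\gamma .
\end{equation}
For the same reason, a smooth even function which vanishes on the horizon can
be divided by $x^2$, and one which vanishes on the axis can be divided by
$\sin^2\theta$.

We write
\begin{equation}\label{unk}
N=e^n\tanh x,\qquad R=e^{b-n}c\sin\theta,\qquad \sigma=\rho\,e^b .
\end{equation}
We call $(b,n,\omega)\in\CC^2_2\times\CC^2_1\times\CC^2_3$ \emph{admissible} if
the three functions are symmetric and $\omega$ has a constant value $\Omega$ on
the horizon. For Kerr, $b_K=0$ and $n_K=\frac12\log(c^2\Sigma/\Pi)$. The
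functions $c\,n_K$ and $c^3\omega_K$ are smooth in
$(1/c,\cos\theta)\in[0,1]\times[-1,1]$. So the Kerr data are admissible, and
$n_K\in\CC^k_1$, $\omega_K\in\CC^k_3$ for all $k$.

\section{Main result}\label{s:main}
For $\eta>0$, let $\chi_\eta:\RR\to[0,1]$ be any smooth function which equals
$0$ on $(-\infty,-\eta]$ and $1$ on $[0,\infty)$.

\begin{theorem}\label{thm:main}
Let $|a|<M$ and let $B\subset\Ab$ be compact. Let $\Phi(\ve,\ell;\delta)\ge0$
be defined for $\delta\ge0$, and continuous together with its
$(\ve,\ell)$-derivatives of order at most two. Assume that $\Phi(\cdot;\delta)$
is supported in $B$, and that it vanishes identically if and only if
$\delta=0$. Then there are $\delta_0,\eta>0$ and, for $0\le\delta<\delta_0$,
metrics $g_\delta\in C^3$ of the form \eqref{metric} and functions
$f^\delta\in C^2$ with the following properties.
\begin{enumerate}
\item $g_0$ is the Kerr metric, $f^0=0$, and $\delta\mapsto g_\delta$ is
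continuous in $C^2_{loc}$.
\item For $(\ve,\ell)\in B$, the zero velocity curve of $g_\delta$ consists of
a circle and, if $\ve\neq\Omega_\delta\ell$, an arc from pole to pole. Here
$\Omega_\delta$ is the angular velocity of the horizon. The equation
$E^+_\ell=\ve$ holds on the circle. It holds on the arc if and only if
$\ve>\Omega_\delta\ell$. The arc meets the equator at one point $\rho_0$, and
the circle meets it at two points $\rho_1<\rho_2$. We have
$\rho_0+\eta<\rho_1$, and $\rho_1$ is the minimum of $\rho$ on the circle.
\item $f^\delta=\Phi(\ve,\ell;\delta)\,\chi_\eta\big(\rho-\rho_1(\ve,\ell)\big)$,
where $\ve$, $\ell$ and $\rho_1$ are computed with $g_\delta$.
\item $(g_\delta,f^\delta)$ solves the EV system. The metric is asymptotically
flat and smoothly extendible, and its horizon is an event horizon.
\item There is a rectangle $[\rho_{min},\rho_{max}]\times[-Z,Z]$, independent
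of $\delta$ and with $\rho_{min}>\rho_{mb}$, whose interior contains the
$(\rho,z)$-support of $f^\delta$. For $\delta>0$, $f^\delta$ is not identically
zero.
\end{enumerate}
\end{theorem}

\begin{remark}
This is the theorem of \cite[Section 6]{J2}, with three small gains. The case
$a=0$ is included, $\Phi$ need not be differentiable in $\delta$, and the
extension is $C^\infty$ rather than $C^{2,\alpha}$.

Two phrases of \cite{J2} have been made precise. First, the support is said
there to be independent of $\delta$. Since $f^0=0$, this must be understood as
in item 5. Second, the level set $\{E_\ell^+=\ve\}$ is said there always to
have two components. For $a>0$ the set $\Ab$ contains pairs with
$\ve<\Omega_K\ell$, because $\ell$ is unbounded above on it. For these pairs,
already in Kerr, the arc belongs to $E^-_\ell$. Item 2 gives the exact
description. The circle, which bounds the matter, is always present.
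\end{remark}

\section{Perturbation of trapped Kerr geodesics}\label{s:pert}
The roots $r_i$ are simple, so they are smooth functions on $\Ab$. By
Lemma~\ref{l:kerr} and the compactness of $B$, we can fix $\eta>0$ such that
\begin{equation}\label{eta}
\rho^K_1\ge\max(\rho_0^K,\rho_{mb})+3\eta\quad\text{on }B .
\end{equation}
On $D_K$ we have $r_1\le r\le r_2$ and $\ell^2\cot^2\theta\le\Rad/\Delta$. So
we can also fix a compact rectangle
\[
\KK=[x_1,x_2]\times[\theta_1,\pi-\theta_1]\subset\BB
\]
whose interior contains $D_K$ for all $(\ve,\ell)\in B$.

\begin{proposition}\label{p:pert}
Let $(b,n,\omega)$ be admissible and sufficiently close to the Kerr data. Then
for all $(\ve,\ell)\in B$ the zero velocity curve is as described in item 2 of
Theorem~\ref{thm:main}, and $|\rho_1-\rho_1^K|<\eta$. The allowed region is the
union of the closed disc $D\subset\KK$ bounded by the circle and a subset of
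$\{\rho<\rho_1^K-2\eta\}$.
\end{proposition}

\begin{proof}
On the closed strip $\RR\times[0,\pi]$, where $N$ and $\rho$ are odd in $x$,
consider
\[
U=(\omega\ell-\ve)\sin\theta+N\sqrt{\sin^2\theta+\ell^2c^{-2}e^{2n-2b}} .
\]
This function is $C^2$, because $\ell\ne0$. For $(x,\theta)\in\BB$,
\begin{equation}\label{U}
U(\pm x,\theta)=(E^\pm_\ell-\ve)\sin\theta,\qquad
U(0,\theta)=(\Omega\ell-\ve)\sin\theta .
\end{equation}
On the edges $\theta\in\{0,\pi\}$, the function $U$ vanishes only at the poles.
Along $x=0$ we have $\partial_xU>0$. Since $0<\ve<1$, there is $x_*$ such that
$U$ has the sign of $x$ for $|x|\ge x_*$, for all $(\ve,\ell)\in B$ and all
data within distance $1$ of Kerr. On $|x|\le x_*$, the function $U$ is
$C^2$-close to $U_K$, uniformly on $B$.

By \eqref{J}, \eqref{U} and Lemma~\ref{l:kerr}, zero is a regular value of
$U_K$ and of its restrictions to the edges and to the equator. The zero set of
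$U_K$ consists of $\partial D_K$ and an arc which joins the poles within
$\{|\rho|\le\rho_0^K\}$. This arc is the one in Lemma~\ref{l:kerr}, or its
mirror image, or the segment $x=0$. Moreover, $\{U_K\le0\}$ lies in the union
of the disjoint open sets
\[
O_1=\{\rho<\rho^K_1-2\eta\},\qquad
O_2=\{\rho>\rho_1^K-\eta\}\cap\operatorname{int}\KK .
\]

By compactness, the regularity of the value zero and this inclusion persist for
all the functions $(1-t)U_K+tU$, $0\le t\le1$, once the data are close enough
to Kerr. Their zero sets are therefore isotopic. So $\{U=0\}$ consists of a
circle in $O_2$ and an arc in $O_1$ joining the poles, and
$\{U\le0\}\cap O_2$ is the disc $D$ bounded by the circle. The three simple
zeros on the equator move only slightly. With \eqref{eta}, this gives
$|\rho_1-\rho^K_1|<\eta$ and $\rho_0+\eta<\rho_1$.

If $\ve=\Omega\ell$, then \eqref{U} shows that the arc is the segment $x=0$.
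Otherwise the arc meets this segment only at its ends. At $\zeta=0$ we have
$\partial_xU>0$ and $\partial_\theta U=\Omega\ell-\ve$. So the arc lies in
$x>0$ if $\ve>\Omega\ell$, and in $x<0$ if $\ve<\Omega\ell$. By \eqref{U}, this
is the asserted description of $\{J=0\}$ and of $\{E^+_\ell=\ve\}$.

Finally, $E_\ell^+$ is even in $z$, so
$z^{-1}\partial_zE^+_\ell=\int_0^1\partial_z^2E^+_\ell(\rho,tz)\,dt$. On $\KK$
this is uniformly close to its Kerr value, hence positive on $\partial D$ by
Lemma~\ref{l:kerr}. At a minimum of $\rho$ on $\partial D$ we have
$\partial_zE^+_\ell=0$, which forces $z=0$. Hence $\min_D\rho=\rho_1$.
\end{proof}

In particular, on the allowed region and for $(\ve,\ell)\in B$,
\begin{equation}\label{cut}
\chi_\eta(\rho-\rho_1)=\mathbf 1_D=\chi_\eta(\rho-\rho^K_1+\eta).
\end{equation}
The last cut-off does not depend on the unknown metric.

\section{Set-up for solving the renormalised equations}\label{s:lin}
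We say that $u\in\CC^k_\gamma$ \emph{off $\KK$} if $\chi u\in\CC^k_\gamma$ for
every smooth even $\chi$ which vanishes near $\KK$ and equals $1$ for large
$|x|$. Put
\[
L_{p,q}=\partial_x^2+p\coth x\,\partial_x+\partial_\theta^2
+q\cot\theta\,\partial_\theta .
\]
We need the following four operators and pairs of weights:
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
L_j&L_{2,2}&L_{1,1}&L_{1,5}-4\tanh x\,\partial_x-4&\nabla^2\\
(\gamma_j',\gamma_j)&(4,2)&(3,1)&(0,0)&(1,-\frac12)
\end{array}
\]

\begin{lemma}\label{l:lin}
Each $L_j$ has a bounded linear right inverse
$G_j:\CC^0_{\gamma_j'}\to\CC^2_{\gamma_j}$ which commutes with
$\theta\mapsto\pi-\theta$. If in addition $w\in\CC^k_{\gamma_j'}$ off $\KK$,
then $G_jw\in\CC^{k+2}_{\gamma_j}$ off $\KK$.
\end{lemma}

\begin{proof}
Let $j\le3$. Regard $x$ as the distance from a point in the hyperbolic space
$\mathbb H^{p+1}$, and $\theta$ as the distance from a point in the sphere
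$\mathbb S^{q+1}$. Even functions then correspond to functions on
$\mathbb H^{p+1}\times\mathbb S^{q+1}$ which are invariant under
$O(p+1)\times O(q+1)$. By Lemma~\ref{l:lift}, the H\"older norms on the two
sides are equivalent. The operator $L_{p,q}$ becomes the Laplacian, and
$\tanh x\,\partial_x$ becomes a smooth vector field which is bounded together
with its derivatives. A direct computation gives the barriers
\[
L_1c^{-2}=-6c^{-4},\qquad L_2c^{-1}=-2c^{-3},\qquad L_31=-4 .
\]

Let $u_m$ solve $L_ju_m=w$ on $\{x<m\}$ with zero boundary values. It is
unique, hence invariant. The maximum principle gives
$|u_m|\le\|w\|_{0,\gamma_j'}\,c^{-\gamma_j}$. It also shows that $u_m$
increases with $m$ when $w\le0$. Splitting $w$ into its positive and negative
parts, we see that $G_jw:=\lim u_m$ always exists. It is linear in $w$ and
obeys the same bound.

For $j=4$, let $G_4$ be convolution on the cylinder with the fundamental
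solution $\frac1{4\pi}\log(\cosh x-\cos\theta)$. Then
$|G_4w|\le C(1+|x|)\|w\|_{0,1}$.

In all four cases, the interior Schauder estimates \cite[Chapter 6]{GT} hold on
balls of a fixed radius with constants independent of the centre. Since
$\gamma_j'\ge\gamma_j$, they turn the pointwise bounds into the remaining
assertions.
\end{proof}

\section{Solving for the renormalised quantities}\label{s:solve}
Let $\mathcal S$ be the Banach space of quadruples $s=(s_1,\dots,s_4)$ of
symmetric $C^2$ functions on $\BB$ which vanish outside $\KK$. Functions on
$\BB$ are extended evenly to the cylinder unless we say otherwise.

\begin{proposition}\label{p:field}
Near $0\in\mathcal S$ there is a smooth map
\[
s\mapsto(b,n,\omega,\lambda)\in
\CC^2_2\times\CC^2_1\times\CC^2_3\times\CC^2_{-1/2}
\]
with the following properties. At $s=0$ it gives the Kerr metric. The data
$(b,n,\omega)$ are admissible, $\lambda$ is symmetric, and $\lambda=b-n$ at
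$\zeta=0$. Equations \eqref{E1}--\eqref{E4} hold on $\BB$. Off $\KK$, each of
the four functions lies in $\CC^k_\gamma$ for all $k$, with the same weight
$\gamma$ as above.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Solving for $\sigma$}
Since $\nabla^2(\rho w)=\rho L_1w$, equation \eqref{E1} is solved by
\[
b=\log\big(1+G_1(s_1/\rho)\big)\in\CC^2_2 .
\]
By Lemma~\ref{l:lin}, $b\in\CC^k_2$ off $\KK$ for all $k$.

\subsection{Solving for $N$ and the twist}

\subsubsection{The equations}
Put $m=4n-3b$. We look for $d\omega$ in the form
\begin{equation}\label{varpi}
\varpi=c^{-4}e^m\sinh x\,\big(P\,dx-Q\sin\theta\,d\theta\big),
\end{equation}
where $P$ is even, and $Q$ is odd in $x$ and even in $\theta$. By \eqref{unk},
this amounts to
\begin{equation}\label{tau}
R^2\tau=(P\sin^3\theta,\,-Q\sin^4\theta),\qquad
\tau=c^{-2}e^{2n-2b}\sin\theta\,(P,\,-Q\sin\theta).
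\end{equation}
Until $\omega$ has been constructed, we take \eqref{tau} as the definition of
$\tau$. For Kerr,
\[
P_K=2Ma\,(\Pi-r\partial_r\Pi)/\Sigma^2,\qquad
Q_K=-4Ma^3r\sinh x\cos\theta/\Sigma^2 .
\]
Both are bounded together with all their derivatives.

Equation \eqref{E3} now reads
$\partial_x(P\sin^3\theta)-\partial_\theta(Q\sin^4\theta)=s_3$, and we solve it
explicitly. Fix a smooth function $\psi$ on $[0,\pi]$ with $\psi=0$ on
$[0,\theta_1]$ and $\psi(\pi-\theta)=1-\psi(\theta)$. With
$\bar s(x)=\int_0^\pi s_3\,d\theta$, define on $\BB$
\[
P^0=P_K-\frac{\psi'(\theta)}{\sin^3\theta}\int_x^\infty\bar s\,dx',\qquad
Q^0=Q_K+\frac1{\sin^4\theta}\Big(\psi(\theta)\bar s(x)
-\int_0^\theta s_3\,d\theta'\Big).
\]
The difference $Q^0-Q_K$ vanishes outside $\KK$. The difference $P^0-P_K$
vanishes near the axis and for $x\ge x_2$, and it is independent of $x$ for
$x\le x_1$. So $P^0$ and $Q^0$ extend to the cylinder with the required
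parities. They are $C^2$, and they are smooth off $\KK$. For any even function
$y$, the pair
\[
P=P^0+\frac{\partial_\theta(y\sin^4\theta)}{\sin^3\theta}
=P^0+4y\cos\theta+\sin\theta\,\partial_\theta y,\qquad Q=Q^0+\partial_xy
\]
then satisfies \eqref{E3}.

The unknowns are now $y$ and $\nu=n-n_K$. We have
$\sigma^{-1}\dv(\sigma\nabla\,\cdot)=L_2+\nabla b\cdot\nabla$. Subtracting the
Kerr equation, we find that \eqref{E2} is equivalent to
\begin{equation}\label{F2}
L_2\nu=\FF_2:=s_2-\nabla b\cdot\nabla n-c^{-2}\coth x\,\partial_xb
+\tfrac12\big(|\tau|^2-|\tau_K|^2\big).
\end{equation}
After division by $c^{-4}e^m\sinh x\sin\theta$, the condition $d\varpi=0$
becomes
\begin{equation}\label{F3}
L_3y=\FF_3:=-\frac{\partial_\theta P^0}{\sin\theta}-\partial_xQ^0
-(\coth x-4\tanh x)Q^0-P\,\frac{\partial_\theta m}{\sin\theta}-Q\,\partial_xm .
\end{equation}

Let $\mathcal X$ be the space of pairs $(\nu,y)\in\CC^2_1\times\CC^2_0$ with
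$\nu$ symmetric and $y$ antisymmetric. For such a pair, $P$ and $\FF_2$ are
symmetric, while $Q$ and $\FF_3$ are antisymmetric. By \eqref{divide},
\eqref{tau} and the algebra property, $(\FF_2,\FF_3)$ is a smooth map from a
neighbourhood of $0$ in $\mathcal X\times\mathcal S$ to $\CC^0_3\times\CC^0_0$.
It vanishes at $0$, because Kerr is a solution. It therefore suffices to solve
\begin{equation}\label{fix}
(\nu,y)-(G_2\FF_2,\,G_3\FF_3)=0\quad\text{in }\mathcal X .
\end{equation}

\subsubsection{Linear problem}
\begin{lemma}\label{l:iso}
The derivative of the left side of \eqref{fix} with respect to $(\nu,y)$ at the
origin is an isomorphism of $\mathcal X$.
\end{lemma}

\begin{proof}
At the origin $b=0$. So the derivatives $D_\nu\FF_2$ and $D_y\FF_2$ come from
$|\tau|^2$ alone, and they are bounded with values in $\CC^1_4$. The derivative
$D_y\FF_3$ is bounded with values in $\CC^1_1$, since $m=4n_K$. These spaces
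embed compactly in $\CC^0_3$ and $\CC^0_0$ respectively. Our operator is thus a
compact perturbation of the invertible triangular operator
$(\nu,y)\mapsto(\nu,\,y-G_3D_\nu\FF_3\,\nu)$. By the Fredholm alternative, it
is enough to prove injectivity.

An element $(\nu,y)$ of the kernel solves the linearisations at Kerr of
\eqref{E2} and of $d\varpi=0$, with $\sigma=\rho$ and $s=0$. On $\BB$, put
\[
\Dv=\rho^{-1}\dv(\rho\,\cdot),\qquad \xi=\nabla\log R^2,\qquad
\vartheta=R^{-2}(Q\sin^4\theta,\,P\sin^3\theta).
\]
When $\sigma=\rho$ and $s=0$, the two nonlinear equations are
\begin{equation}\label{hm}
\Dv\xi=-|\vartheta|^2,\qquad \Dv\vartheta=\xi\cdot\vartheta .
\end{equation}
Indeed $\Dv\nabla\log\rho=0$ and $|\vartheta|=|\tau|$, and $d\varpi=0$ means
$\dv(\rho R^{-2}\vartheta)=0$.

Set $u=-2\nu$ and $v=yR_K^{-2}\sin^4\theta=y\,\Sigma\sin^2\theta/\Pi$. The
variations of $\xi$ and $\vartheta$ are $\nabla u$ and
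$\nabla v+v\xi-u\vartheta$, where $\xi$ and $\vartheta$ now take their Kerr
values. Linearising \eqref{hm} gives
\[
\Dv\nabla u=-2\vartheta\cdot(\nabla v+v\xi-u\vartheta),\qquad
\Dv\nabla v=2\vartheta\cdot\nabla u+(|\xi|^2+|\vartheta|^2)v .
\]
Multiplying by $u$ and $v$ and adding, we obtain Carter's identity
\begin{equation}\label{carter}
\tfrac12\Dv\nabla(u^2+v^2)=|\nabla u+v\vartheta|^2+|\nabla v-u\vartheta|^2
+|u\vartheta-v\xi|^2\ge0 .
\end{equation}
The function $u^2+v^2$ is $C^2$ on the cylinder and tends to $0$ at infinity.
Multiply \eqref{carter} by $\rho$ and integrate over $(0,x)\times(0,\pi)$. As
$\rho$ vanishes on three sides of this rectangle, it follows that
$\int_0^\pi(u^2+v^2)\sin\theta\,d\theta$ is non-decreasing in $x$. This
integral is non-negative and tends to $0$, so $u=v=0$.
\end{proof}

\subsubsection{Non-linear problem}
By Lemma~\ref{l:iso} and the implicit function theorem, \eqref{fix} has a
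solution $(\nu,y)$ which depends smoothly on small $s$ and vanishes at $s=0$.

Higher regularity off $\KK$ follows by induction from Lemma~\ref{l:lin}.
Suppose that $\nu\in\CC^k_1$ and $y\in\CC^k_0$ off $\KK$, for some $k\ge2$.
Then, off $\KK$, we have $\FF_2\in\CC^{k-1}_3$, so $\nu\in\CC^{k+1}_1$. By
\eqref{divide} this gives $\FF_3\in\CC^{k-1}_0$, so $y\in\CC^{k+1}_0$.

\subsection{Solving for $\omega$}
The form $\varpi$ is closed on the cylinder, and its components have finite
$\|\cdot\|_{1,3}$ norm. Hence
\[
\omega(x,\theta)=-\int_x^\infty\varpi(\partial_x)(x',\theta)\,dx'
\]
satisfies $d\omega=\varpi$. The integrand is odd in $x'$, even in $\theta$ and
symmetric. So $\omega$ is a symmetric element of $\CC^2_3$. It depends smoothly
on $s$, equals $\omega_K$ at $s=0$, and inherits the regularity of $\varpi$ off
$\KK$. By \eqref{varpi}, $\partial_\theta\omega=0$ on the horizon. Thus the
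data are admissible, and \eqref{E2} and \eqref{E3} hold.

\subsection{Solving for $\lambda$}
By \eqref{unk}, equation \eqref{E4} is $\nabla^2\lambda=\FF_4$, where
\[
\FF_4=s_4+\tfrac14|\tau|^2+c^{-2}\big(1+\coth x\,\partial_x(b-n)\big)
+\tanh x\,\partial_xn+\cot\theta\,\partial_\theta n+\nabla n\cdot\nabla(b-n).
\]
By \eqref{divide}, this is a known symmetric function in $\CC^0_1$, and it lies
in every $\CC^k_1$ off $\KK$. We put
\[
\lambda=\lambda_K+G_4\big(\FF_4-\FF_4|_{s=0}\big)+\text{const},
\]
and we choose the constant so that $\lambda=b-n$ at $\zeta=0$. The constant
vanishes at $s=0$, since $\Pi=\Sigma^2$ on the axis. This completes the proof
of Proposition~\ref{p:field}. \qed

\section{Proof of the main result}\label{s:proof}

\subsection{Coupling to the matter}
Let $\mathcal P$ be the Banach space of $C^2$ functions of $(\ve,\ell)$
supported in $B$. For small $s\in\mathcal S$, take the metric of
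Proposition~\ref{p:field}, to which Proposition~\ref{p:pert} applies. For
$\Phi\in\mathcal P$, put
\begin{equation}\label{f}
f=\Phi(\ve,\ell)\,\chi_\eta\big(\rho-\rho_1^K(\ve,\ell)+\eta\big).
\end{equation}
This is a $C^2$ function on the mass shell. By \eqref{cut} it equals
$\Phi(\ve,\ell)\mathbf 1_{D}$. A geodesic stays in one connected component of
its allowed region, so $f$ solves the Vlasov equation. Also, $f$ vanishes
outside $\KK$.

Let $\mathcal T(s,\Phi)$ be the right side of \eqref{src} for this metric and
this $f$. Integrating out the polar angle of $(p^2,p^3)$ turns the measure in
\eqref{EV} into $2\pi\,dp^0dp^1=2\pi\sigma^{-1}d\ve\,d\ell$. Hence each of
$T_{00},T_{01},T_{11},T_{22}$ has the form
\[
\frac{2\pi}{NR}\int_\RR\int_{E^+_\ell}^\infty
\mathsf q\Big(\frac{\ve-\omega\ell}N,\frac\ell R\Big)\,f\,d\ve\,d\ell
\]
with a polynomial $\mathsf q$. This is a $C^3$ function of the values
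$(\rho,N,R,\omega)\in(0,\infty)^3\times\RR$. Indeed, $\Phi$ is not
differentiated until one derivative has fallen on the lower limit, and the
boundary term which then appears can be differentiated twice more. On compact
sets the $C^3$ norm is at most $C\|\Phi\|_{C^2}$, and the dependence on $\Phi$
is linear.

Composition $(F,w)\mapsto F\circ w$ is a $C^1$ map from $C^3\times C^2(\KK)$ to
$C^2(\KK)$. So $\mathcal T$ is a $C^1$ map from a neighbourhood of $0$ in
$\mathcal S\times\mathcal P$ to $\mathcal S$. Moreover, $\mathcal T(s,0)=0$ for
all $s$. By the implicit function theorem, the equation
\[
s=\mathcal T(s,\Phi)
\]
has a $C^1$ solution $s(\Phi)$ for small $\Phi$, with $s(0)=0$.

The curve $\delta\mapsto\Phi(\cdot;\delta)$ is continuous in $\mathcal P$ and
starts at $0$. For small $\delta$, let $g_\delta$ be the metric with sources
$s(\Phi(\cdot;\delta))$, and let $f^\delta$ be given by \eqref{f}. Then
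\eqref{E1}--\eqref{src} hold. These equations show that the Laplacians of
$\sigma$, $\log N$, $\omega$ and $\lambda$ lie in $C^{1,1/2}_{loc}(\BB)$, so
$g_\delta\in C^3$.

Items 1, 2 and 3 of Theorem~\ref{thm:main} now follow from Propositions
\ref{p:pert} and \ref{p:field} and from \eqref{cut}. By \eqref{eta}, the
spatial support of $f^\delta$ lies in $\KK\cap\{\rho\ge\rho_{mb}+2\eta\}$. If
$\Phi(\ve,\ell;\delta)>0$, then every point of the corresponding disc $D$
carries a momentum at which $f^\delta>0$. This proves item 5. It remains to
prove item 4. We drop the index $\delta$.

\subsection{The remaining Einstein equations}
\begin{lemma}\label{l:H}
$H=0$. Hence $(g,f)$ solves the EV system.
\end{lemma}

\begin{proof}
The only components of $\mathcal E$ which may be non-zero are
$\mathcal E_{xx}=-\mathcal E_{\theta\theta}$ and $\mathcal E_{x\theta}$. In
particular $\mathcal E$ is trace-free, so it equals the Einstein tensor minus
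$8\pi T$. By the Bianchi identity and the Vlasov equation, it is divergence
free. For a tensor of this form, that means
\[
\partial_x(\sigma\mathcal E_{xx})+\partial_\theta(\sigma\mathcal E_{x\theta})=0,
\qquad
\partial_x(\sigma\mathcal E_{x\theta})-\partial_\theta(\sigma\mathcal E_{xx})=0 .
\]
These are the Cauchy--Riemann equations for
$H=\frac12\sigma(\mathcal E_{xx}-i\mathcal E_{x\theta})$ on $\BB$.

By \eqref{unk} and \eqref{tau}, the right side of \eqref{H} is continuous on
the whole cylinder and is $O(c^{3/2})$. The parities of $N$, $R$, $\omega$ and
$\lambda$ give
\[
H(\bar\zeta)=H(-\bar\zeta)=-\overline{H(\zeta)} .
\]
So $H$ is holomorphic off the horizon and the axis, and then everywhere by
Morera's theorem. It is $2\pi i$-periodic, and $H(-\zeta)=H(\zeta)$. The growth
bound leaves only the powers $0$ and $\pm1$ in its Laurent series in $e^\zeta$.
Therefore
\[
H=\alpha_0+\alpha_1\cosh\zeta
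\]
with constants $\alpha_0,\alpha_1$. At the two poles $N=R=0$, so
$\sigma=\partial\sigma=0$ and every term of \eqref{H} vanishes. Hence
$\alpha_0+\alpha_1=\alpha_0-\alpha_1=0$.
\end{proof}

\subsection{Extendibility}
We evaluate \eqref{H} on the axis and on the horizon, using the parities:
\[
H|_{\theta=0}=\tfrac i2Ne^\lambda\,\partial_x\big(e^{-\lambda}\partial_\theta R\big),
\qquad
H|_{x=0}=\tfrac i2Re^\lambda\,\partial_\theta\big(e^{-\lambda}\partial_xN\big).
\]
By Lemma~\ref{l:H}, both brackets are constant. At $\zeta=0$ the first equals
$e^{b-n-\lambda}=1$, and the second equals $\kappa:=e^{n-\lambda}>0$. By
symmetry we conclude that
\begin{equation}\label{bc}
R/\sin\theta=e^\lambda\ \text{ on the whole axis},\qquad
N/x=\kappa e^\lambda\ \text{ and }\ \omega=\Omega\ \text{ on the horizon}.
\end{equation}
With $\varphi=\phi-\Omega t$, the metric is
\begin{align*}
g={}&e^{2\lambda}\big(dx^2-\kappa^2x^2dt^2+d\theta^2+\sin^2\theta\,d\varphi^2\big)\\
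&+F_1\,(x^2dt)^2+2F_2\,(x^2dt)(\sin^2\theta\,d\varphi)
+F_3\,(\sin^2\theta\,d\varphi)^2,
\end{align*}
where
\[
F_1=\frac{\kappa^2x^2e^{2\lambda}-N^2+R^2(\omega-\Omega)^2}{x^4},\quad
F_2=-\frac{R^2(\omega-\Omega)}{x^2\sin^2\theta},\quad
F_3=\frac{R^2-e^{2\lambda}\sin^2\theta}{\sin^4\theta}.
\]
By \eqref{bc}, the $F_i$, like $\lambda$, are even and smooth off $\KK$. By
Whitney's theorem (Appendix~\ref{app}), they are smooth functions there of
$x^2=(X^1)^2-(X^0)^2$ and $\cos\theta$. Furthermore,
\[
dx^2-\kappa^2x^2dt^2=(dX^1)^2-(dX^0)^2,\qquad
\kappa x^2dt=X^1dX^0-X^0dX^1,
\]
and $\sin^2\theta\,d\varphi$ is a smooth form on $\mathbb S^2$. So $g$ extends
smoothly. The extension is non-degenerate, because its volume density
$\sigma e^{2\lambda}/(\kappa x\sin\theta)$ with respect to
$dX^0dX^1d\mathrm{vol}_{\mathbb S^2}$ is positive. Thus $g$ is smoothly
extendible. Smoothness, evenness and \eqref{bc} are also what the definitions
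of extendibility in \cite{CS1,J2} ask for, written in our coordinates.

The boundary is null. From each point with $x>0$, the timelike field
$e_0+\frac12e_2$ leads to $x=\infty$ in the future, and $e_0-\frac12e_2$ leads
there in the past. So $\{x>0\}$ is the domain of outer communications, and its
boundary is the event horizon.

\subsection{Asymptotic flatness}
Let $x$ be large. Here $O(c^{-\gamma})$ denotes a bound which also holds for
all $(x,\theta)$-derivatives. By Proposition~\ref{p:field},
\[
N=1+O(c^{-1}),\quad b,\,\tau=O(c^{-2}),\quad \omega=O(c^{-3}),\quad
|\nabla\rho|,\,|\nabla\sigma|=\big(1+O(c^{-2})\big)\sinh x .
\]
Only $\lambda$ is not yet controlled. Put
$\Lambda=\lambda+\log N-\log|\nabla\sigma|$. In this region $\sigma$ is
harmonic, so $\partial^2\sigma=2\,\partial\sigma\,\partial\log|\nabla\sigma|$.
Substituting $R=\sigma/N$ in the equation $H=0$, we obtain
\[
\partial\Lambda=\frac{\sigma}{\partial\sigma}
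\Big((\partial\log N)^2-\tfrac14\tau_\zeta^2\Big)=O(c^{-2}).
\]
By \eqref{bc}, $\Lambda=0$ on the axis. Integration in $\theta$ gives
$\Lambda=O(c^{-2})$. Hence the two even functions
\[
A_1=\frac{R^2}{\rho^2}=\frac{e^{2b}}{N^2},\qquad
A_2=\frac{e^{2\lambda}}{|\nabla\rho|^2}
=\frac{e^{2\Lambda}|\nabla\sigma|^2}{N^2|\nabla\rho|^2}
\]
are both $N^{-2}+O(c^{-2})$. They agree on the axis, again by \eqref{bc}, so
$(A_2-A_1)/\rho^2=O(c^{-4})$. In the Cartesian coordinates of
Definition~\ref{def:bh},
\begin{align*}
g={}&-(N^2-R^2\omega^2)\,dt^2+A_1(d\mathrm x_1^2+d\mathrm x_2^2)+A_2\,d\mathrm x_3^2\\
&-2A_1\omega\,(\mathrm x_1d\mathrm x_2-\mathrm x_2d\mathrm x_1)\,dt
+\frac{A_2-A_1}{\rho^2}\,(\mathrm x_1d\mathrm x_1+\mathrm x_2d\mathrm x_2)^2 .
\end{align*}
By Lemma~\ref{l:lift}, an even function which is $O(c^{-\gamma})$ is a smooth
function of $\mathrm x$ whose derivatives of order $k$ are
$O(|\mathrm x|^{-\gamma-k})$. So $g$ is asymptotically flat. This completes the
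proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Classical facts on even functions}\label{app}
Whitney's theorem \cite{Whi} states that a smooth function of $(s,w)$ which is
even in $s\in\RR$ is a smooth function of $(s^2,w)$.

We also use the following form of a known fact on radial functions; compare
\cite{SSV}. Applied locally, in one variable at a time, it shows that lifting
an even function to $\mathbb H^{p+1}\times\mathbb S^{q+1}$ is bounded in
$C^{k,\alpha}$. The inverse operation is restriction to a submanifold, so it is
bounded too.

\begin{lemma}\label{l:lift}
Let $0<\alpha<1$, and let $u(s,w)\in C^{k,\alpha}(\RR\times\RR^m)$ be even in
$s$. Then $\tilde u(\xi,w)=u(|\xi|,w)$ belongs to
$C^{k,\alpha}(\RR^n\times\RR^m)$, and
$\|\tilde u\|_{C^{k,\alpha}}\le C\|u\|_{C^{k,\alpha}}$.
\end{lemma}

\begin{proof}
Assume $\|u\|_{C^{k,\alpha}}=1$. By the characterisation of H\"older spaces
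through polynomial approximation \cite[Section 3.3]{Kry}, it suffices to show
that on each ball of radius $h\le1$ the function $\tilde u$ is within
$Ch^{k+\alpha}$ of a polynomial of degree at most $k$. Let $(\xi_0,w_0)$ be the
centre of the ball, and put $d=|\xi_0|$. For $d\ge2$ this follows from the
chain rule and Taylor's theorem, so let $d<2$.

The Taylor polynomial $q$ of degree $k$ of $u$ at $(0,w_0)$ is even in $s$, so
$\tilde q$ is a polynomial. If $h\ge d/2$, then $\tilde q$ is the required
approximation. If $h<d/2$, consider
$v(s,w)=d^{-k-\alpha}(u-q)(d\,s,\,w_0+d\,w)$. Its $C^{k,\alpha}$ norm on
$\{|s|,|w|\le2\}$ is at most $C$. Hence so is that of $\tilde v$ on
$\{\frac12\le|\xi|\le\frac32,\ |w|\le1\}$. Apply Taylor's theorem to $\tilde v$
on the ball of radius $h/d$ about $(\xi_0/d,0)$, scale back, and add
$\tilde q$.
\end{proof}

\end{document}
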